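\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\g}{\mathfrak g}
\renewcommand{\t}{\mathfrak t}
\renewcommand{\u}{\mathfrak u}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The orbit structure of Richardson components in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field
of arbitrary characteristic. If $x$ is a unipotent or nilpotent
Richardson element of a parabolic subgroup $P \supseteq B$, then $P/B$
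is an irreducible component of the Springer fibre of $x$. We classify
the $P$ for which $C_G(x)^\circ$ has finitely many orbits on this
component. For minimal $P$ and good characteristic this is the theorem
of Goodwin, Hille and R\"ohrle on Dynkin curves. The answer depends on
the characteristic only when $G$ admits a special isogeny, and the
unipotent and nilpotent answers differ in exactly one case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field
$k$ of characteristic $p \ge 0$, and let $B$ be a Borel subgroup. The
centralizer of a unipotent or nilpotent element $x$ acts on the
Springer fibre $\cB_x$. Goodwin, Hille and R\"ohrle
\cite[Problem 1.1]{GHR} asked on which irreducible components of
$\cB_x$ the group $C_G(x)^\circ$ has finitely many orbits, and on which
it has a dense orbit. They answered both questions when $x$ is
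subregular and $p$ is zero or good. The components are then projective
lines, each of a type $\alpha$ given by a simple root. For simply laced
$G$ a line carries finitely many orbits exactly when $\alpha$ has
coefficient $1$ in the highest root.

These lines are the smallest \emph{Richardson components}, that is,
components $P/B$ with $x$ a Richardson element of the parabolic
subgroup $P$. In Theorem \ref{T:main} we answer both questions for all
Richardson components, in all types and with no hypothesis on $p$. In
particular, the criterion of \cite{GHR} remains true in bad
characteristic, except in types $B_r$ ($r \ge 3$) and $F_4$ for $p=2$
and in type $G_2$ for $p=3$, where it fails; see Corollary
\ref{C:curves}. Components not of the form $P/B$ are not treated here.

\smallskip

The problem amounts to deciding when $B$ has a dense orbit in the
unipotent radical of $P$ or in its Lie algebra. The closest earlier
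work is as follows. Goodwin \cite{Go} decided by computer which
$B$-submodules of the nilradical of $\Lie B$ are prehomogeneous when
the rank is at most $8$ and $p$ is zero or good. In that range our lists
are therefore implicit in his computations. For $\GL_n$, Goodwin and
Hille \cite{GH} treated the submodules containing the derived algebra
of the nilradical, and Sevostyanova \cite{Se1} found the field of
$B$-invariants on parabolic nilradicals. In types $B$, $C$ and $D$ she
estimated the number of independent invariants of a maximal unipotent
subgroup \cite{Se2}. The two configurations that we exclude in type $A$
are those which, by a theorem of Fresse \cite{Fr}, characterize the
singular Bala--Carter components.

Our main tool for the infinite cases is Lemma \ref{L:heredity}(ii),
which passes to reductive subgroups that need not be standard Levi
subgroups. It uses the deformation along the centre of a Levi
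subalgebra familiar from the theory of sheets \cite{BK}. We also use
the line diagrams of \cite{BHRR, BG} and the nice parabolic subalgebras
of \cite{BW}. For Richardson classes and their centralizers in
characteristic zero we refer to the tables in \cite{Ca, Sp}.

\section{Preliminaries and statements of results}

\subsection{Notation}
Fix a maximal torus $T \subseteq B$, and let $U$ be the unipotent
radical of $B$. Lie algebras are denoted by Gothic letters. Let $\Phi$
be the root system and $\Pi = \{\alpha_1,\dots,\alpha_r\}$ its base,
numbered as in Bourbaki. A subset $J \subseteq \Pi$ is written as a
string of indices, so that $245$ means
$\{\alpha_2,\alpha_4,\alpha_5\}$. A root is written as its string of
coefficients in square brackets. We call $p$ \emph{special} if $p=2$
and $G$ has type $B_r$, $C_r$ or $F_4$, or if $p=3$ and $G$ has type
$G_2$.

Let $P = LU_J$ be the standard parabolic subgroup whose Levi factor $L$
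has base $J$, and let $X_J = P/B$, the flag variety of $L$. The sum of
the coefficients outside $J$ gives a grading
$\u_J = \g_1 \oplus \g_2 \oplus \cdots$. Central isogenies and central
tori do not affect our questions. So we may take $G$ to be adjoint, or
a classical matrix group, as is convenient.

\subsection{Richardson components}
In every characteristic $P$ has a dense orbit in $U_J$ and in $\u_J$.
This is Richardson's theorem \cite{Ri}, combined with the finiteness
theorems of \cite{Lu, HS}; see \cite{Ja}. An element $x$ of either
dense orbit is a \emph{Richardson element}. It satisfies
$\dim C_G(x) = \dim L$ and $C_G(x)^\circ \subseteq P$, and $X_J$ is an
irreducible component of $\cB_x$. We write $H$ for the image of
$C_G(x)^\circ$ in $L$.

We refer to the case $J = \varnothing$ as the \emph{regular case}. As
orbits of $U$ in $\u$ are closed, it says that $U$ is transitive on the
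elements of $\u$ with given non-zero simple root coordinates.

\begin{lem} \label{L:equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] $C_G(x)^\circ$ has finitely many orbits in $X_J$;
\item[(ii)] $C_G(x)^\circ$ has a dense orbit in $X_J$, that is, $H$ is spherical in $L$;
\item[(iii)] $B$ has finitely many orbits in $P \cdot x$;
\item[(iv)] $B$ has a dense orbit in $U_J$, respectively in $\u_J$.
\end{itemize}
\end{lem}

\begin{proof}
The $B$-orbits in $P \cdot x$ and the $C_P(x)$-orbits in $X_J$ both
correspond to $B \backslash P / C_P(x)$. A spherical subgroup has
finitely many orbits on the flag variety, by the theorem of Brion and
Vinberg, which holds in all characteristics \cite{Kn}.
\end{proof}

\subsection{The classification}
For classical $G$ with natural module $V$, the group $P$ is the
stabilizer of a flag $0 = F_0 \subset F_1 \subset \dots \subset F_t$.
Put $d_i = \dim F_i/F_{i-1}$. In type $A$ we have $F_t = V$, and the
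\emph{shape} of $J$ is $(d_1,\dots,d_t)$. In the other types the flag
is isotropic, and the shape is $(d_1,\dots,d_t \mid s)$ with
$s = \dim V - 2\dim F_t$. In type $D$ we take $s \ne 2$.

We call $J$ \emph{admissible} if $J = \varnothing$, if $J = \Pi$, or if
$J$ occurs in Table \ref{t:list} up to a diagram automorphism. There
$m,n \ge 1$ and $a,b \ge 0$, and $1^a$ stands for $a$ entries equal to
$1$.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
$A_r$ & $(m,1^a,n,1^b)$, \ $(m,1^a,2,1^b,n)$ \\ \hline
$B_r$ & $(1^a \mid s)$, \ $(1^a,m,1^b \mid 1)$; that is, $J$ is connected \\ \hline
$C_r$ & $(m \mid s)$ with $m \le 3$ or $s \le 4$; \quad
        $(m,1^a \mid s)$ with $m \le 2$ or $s \le 2$; \\
      & $(m,2 \mid s)$ with $s = 2$ or $m \le 2 \le s$ \\ \hline
$D_r$ & $(1^a \mid s)$, \ $(1^a,n \mid 0)$, \ $(m,1^a \mid 0)$, \ $(m,1^a,2 \mid 0)$, \\
      & $(m,2,2 \mid 0)$, \ $(1,m,2 \mid 0)$, \ $(2,3 \mid 0)$ \\ \hline
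$E_6$ & $6$, $25$, $26$, $56$, $156$, $245$, $256$, $356$, $456$, $1356$, $2345$, $2456$, $3456$, $23456$ \\ \hline
$E_7$ & $7$, $67$, $123$, $234$, $257$, $567$, $1234$, $2345$, $2456$, $4567$, $12345$, $24567$, $123456$ \\ \hline
$E_8$ & $1234$, $2345$, $123456$ \\ \hline
$F_4$ & $1$, $12$, $34$, $123$ \\ \hline
$G_2$ & $2$ \\ \hline
\end{tabular}
\vspace{2mm}
\caption{The admissible subsets} \label{t:list}
\end{table}

\begin{thm} \label{T:main}
Let $k$ have any characteristic, let $J \subseteq \Pi$, and let $x$ be
a Richardson element of $U_J$ or of $\u_J$.
\begin{itemize}
\item[(a)] If $p$ is not special, then $C_G(x)^\circ$ has finitely many
orbits in $X_J$ if and only if $J$ is admissible.
\item[(b)] If $p$ is special and $x$ is unipotent, then there are
finitely many orbits if and only if $J$ is admissible both for $\Phi$
and for the dual root system.
\item[(c)] If $p$ is special and $x$ is nilpotent, then the criterion in
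\textup{(b)} holds with one exception: for $F_4$ and $J = 12$ there are
infinitely many orbits.
\end{itemize}
Whenever the number of orbits is infinite, there is no dense orbit.
\end{thm}

The proper non-empty subsets in (b) are the connected ones containing an
end node in types $B_r$ and $C_r$, and $12$ and $34$ in type $F_4$. There
are none in type $G_2$.

A subregular unipotent element is a Richardson element for every minimal
parabolic subgroup whose unipotent radical contains it \cite[\S 3.10]{St}.
So the case $|J| = 1$ gives the following.

\begin{cor} \label{C:curves}
Let $x$ be subregular unipotent, in any characteristic.
\begin{itemize}
\item[(i)] There are finitely many $C_G(x)$-orbits in $\cB_x$ if and only if
$G$ has type $A_r$, type $B_2$, or type $B_r$ with $p \ne 2$.
\item[(ii)] The group $C_G(x)^\circ$ acts trivially on $\cB_x$ if and only if
$G$ has type $E_8$, type $F_4$ with $p=2$, or type $G_2$ with $p=3$.
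\end{itemize}
\end{cor}

The proof also yields a criterion that does not mention the type of $G$.

\begin{cor} \label{C:three}
Let $p = 0$. Then $B$ has a dense orbit in $\u_J$ if and only if
$B \cap M$ has a dense orbit in $\u_J \cap \m$ for every Levi subgroup
$M \supseteq L$ of semisimple rank at most $|J|+3$.
\end{cor}

\section{Reduction lemmas}

We say that $J$ is \emph{spherical} if $B$ has a dense orbit in $\u_J$.
From now on $H$ refers to a nilpotent Richardson element. If a group $K$
acts on a smooth variety $Y$ and $y \in Y$, we write
$N_y = T_yY/T_y(K \cdot y)$ for the normal space.

\begin{lem} \label{L:slice}
\begin{itemize}
\item[(i)] Let a connected group $K$ act on a smooth irreducible variety
$Y$, and let $Z$ be a smooth, irreducible, locally closed, stable subvariety. If $K$
has a dense orbit in the normal bundle of $Z$, then it has one in $Y$.
This applies whenever a subgroup of $K_y$ has a dense orbit in $N_y$.
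\item[(ii)] If $J$ is spherical, then $B$ has a dense orbit in $U_J$.
\item[(iii)] If $B$ has a dense orbit in $U_J$ in some characteristic,
then $J$ is spherical in characteristic zero.
\end{itemize}
\end{lem}

\begin{proof}
Orbit dimension is lower semicontinuous. For (i), remove the boundary of
$Z$ and apply this to the deformation to the normal bundle. For (ii) take
$Z = \{1\} \subseteq U_J$. For (iii) apply semicontinuity to the
irreducible $\mathbb Z$-scheme $U_J$, and use the exponential map in
characteristic zero.
\end{proof}

\begin{lem} \label{L:heredity}
Let $J$ be spherical.
\begin{itemize}
\item[(i)] For $\Sigma \subseteq \Pi$, the set $J \cap \Sigma$ is
spherical for the Levi subgroup with base $\Sigma$.
\item[(ii)] If $z \in \t$ is centralized by $L$, then $J$ is spherical
for $M = C_G(z)^\circ$, with Borel subgroup $B \cap M$. When $p=0$ this
applies to every Levi subgroup $M \supseteq L$.
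\end{itemize}
\end{lem}

\begin{proof}
For (i), project onto the Levi factor. For (ii), note that $B$ acts on
each $\lambda z + \u_J$ with $\lambda \in k$. It has a dense orbit for
$\lambda = 0$, so by semicontinuity and scaling it has one for
$\lambda = 1$. By the Jordan decomposition, every $B$-orbit in $z + \u_J$ meets
$z + (\u_J \cap \m)$, and it does so in a single $C_B(z)$-orbit. Hence
$B \cap M$ has a dense orbit in $\u_J \cap \m$.
\end{proof}

So in a spherical shape we may decrease $d_1$, and in type $A$ also
$d_t$. We may also delete any entry $d_i$.

\smallskip

We use the classification of spherical modules in characteristic zero
\cite{Ka, BR, Le}. In particular, a module is not spherical if it has
three irreducible summands connected to each other through shared simple
factors. A module defined over $\mathbb Z$ that is spherical in
characteristic zero is spherical in every characteristic, because a power
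of each Borel semi-invariant lifts \cite[\S 3]{KR}.

\begin{lem} \label{L:obstruct}
Let $p = 0$ and let $J$ be spherical, with Richardson element $e$.
\begin{itemize}
\item[(i)] The $L$-module $\g_1$ is spherical.
\item[(ii)] We have $\dim X_J \le \dim H \le b + u$. Here $b$ is the
dimension of a Borel subgroup of the reductive part of $C_G(e)$, and $u$
is the dimension of a maximal unipotent subgroup of the generic stabilizer
of $L$ on $\g_1$.
\item[(iii)] If a torus $S \subseteq T$ fixes $e$, then $C_B(S)$ has a
dense orbit in $\u_J^S$.
\end{itemize}
\end{lem}

\begin{proof}
The module $\g_1$ is a quotient of $\u_J$. This gives (i), and shows that
$H$ lies in the generic stabilizer. The dimension of $H$ is that of a
Borel subgroup of its reductive part plus that of a maximal unipotent
subgroup, so (ii) follows. In (iii), each of the finitely many $B$-orbits
in $P \cdot e$ meets $\u_J^S$ in finitely many $C_B(S)$-orbits, and
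$P \cdot e \cap \u_J^S$ is open and non-empty in $\u_J^S$.
\end{proof}

\begin{lem} \label{L:nice}
If $\g_1$ is a spherical $L$-module and contains a Richardson element $e$,
then $J$ is spherical.
\end{lem}

\begin{proof}
The open set $P \cdot e$ meets $e + \g_{\ge 2}$ in $U_J \cdot e$, which is
also closed. So $U_J$ is transitive on the general fibre of $\u_J \to \g_1$.
\end{proof}

\begin{lem} \label{L:regular}
Let $\Gamma$ be a base of a Levi subsystem, consisting of roots of $\u_J$.
Assume that it has type $A_3$, $D_4$, $D_5$ or $E_6$ with $\Phi$ simply
laced, or type $C_3$ with $\Phi = F_4$ and $p \ne 2$. Let
$e = \sum_{\gamma \in \Gamma} e_\gamma$, and let $2\delta$ be the dimension
of $G \cdot e$ in characteristic zero. If $\delta = \dim \u_J$, then $e$ is a
Richardson element. If $e \in \g_1$, then $\dim P \cdot e \ge \delta$.
\end{lem}

\begin{proof}
Decompose $\Lie C_G(e)$ under the connected centre of the Levi subgroup
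with base $\Gamma$. By the regular case, the zero weight space has
dimension $r$. The other weight spaces of $\g$ are modules for this Levi
subgroup of dimension $1$, $4$, $6$, $8$, $10$, $14$, $16$ or $27$. Their weight
diagrams show that $e$ has respectively $1$, $1$, $2$, $2$, $2$, $2$, $2$, $3$
Jordan blocks on them, independently of $p$. So $\dim C_G(e)$ is at most
its value in characteristic zero, which proves the first claim.

For $e \in \g_1$ the same bound holds in each degree, and hence for
$C_P(e)$. In characteristic zero, the map $[e,\cdot\,]$ has the same rank
on $\g_j$ as on $\g_{-j-1}$, so that $\dim P \cdot e = \delta$.
\end{proof}

\subsection*{Rows}
Let $G$ be classical, with $p \ne 2$ outside type $A$. Label the blocks of
$V$ under $L$ by $1 < \dots < t$ in type $A$, and by
$1 < \dots < t < * < t' < \dots < 1'$ otherwise. A \emph{row}
$I = i_1 \dots i_l$ of $e \in \u_J$ is a Jordan block having one basis vector in
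each of the blocks $i_1 < \dots < i_l$, where $e$ maps each basis vector to its
predecessor. Its mirror image is denoted by $I'$. An element of $\u_J$ is
a Richardson element exactly when its Jordan type is the transpose of the
partition formed by the block sizes, collapsed in types $B$, $C$, $D$
\cite{Sp, BG}. In type $A$ it is given by the rows $\{i \mid d_i \ge h\}$,
$h \ge 1$.

If $V$ is a sum of rows, then the commutant of $e$ is spanned by the maps
$f$ that send the last $\rho$ vectors of one row to the first $\rho$
vectors of a row. In types $B$, $C$, $D$ the centralizer is spanned
by the elements $f - f^*$. For $f$ from $I$ to its dual row $I'$, this
element is non-zero exactly when $\rho$ is odd in type $C$, and when $\rho$ is
even in types $B$ and $D$. Such an element has non-zero image in $\Lie L$ exactly when $f$
keeps some basis vector in its block. In that case we draw an \emph{arrow}
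between the two rows. Thus $\Lie H$ is spanned by the reductive centralizer
and the arrows.

\section{Proof of Theorem \ref{T:main}: the infinite cases} \label{S:infinite}

We first let $p=0$ and show that spherical subsets are admissible. By Lemma
\ref{L:slice}, admissibility is then necessary in every characteristic, for
both $U_J$ and $\u_J$.

\subsection{The basic cases} \label{sub:basic}
In the following cases $\g_1$ is not a spherical module.
\begin{itemize}
\item Type $A$: $(1,m,n,1)$ with $m,n \ge 2$, and $(2,n,2)$ with $n \ge 3$.
\item Types $B$ and $D$: $(2 \mid s)$ with $s \ge 3$.
\item Type $C$: $(1,n \mid 0)$ with $n \ge 2$; $(1,n \mid s)$ with $n \ge 3$, $s \ge 4$;
$(4 \mid s)$ with $s \ge 6$; and $(1,2,2 \mid s)$.
\item Type $D$: $(1,m,n \mid 0)$ with $m \ge 2$, $n \ne 2$, and $(2,n \mid 0)$ with $n \ge 4$.
\item $E_6$: $345$, $13456$. \ $E_7$: $3456$, $23456$, $234567$. \ $E_8$: $1234567$. \ $F_4$: $23$, $234$.
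\end{itemize}
The cases in Tables \ref{t:bu} and \ref{t:rows} violate Lemma
\ref{L:obstruct}(ii). In Table \ref{t:rows}, $T_i$ denotes a torus of dimension
$i$.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|cllccc|}
\hline
 & $J$ & Richardson class & $b$ & $u$ & $\dim X_J$ \\ \hline
$B_4$ & $(2,2 \mid 1)$ & $(5,3,1)$ & 0 & 1 & 2 \\
$C_5$ & $(1,2,1 \mid 2)$, $(1,1,2 \mid 2)$ & $(6,4)$ & 0 & 1 & 2 \\
$D_6$ & $(3,3 \mid 0)$ & $(4,4,3,1)$ & 2 & 3 & 6 \\
$F_4$ & $124$ & $F_4(a_3)$ & 0 & 3 & 4 \\
$E_6$ & $246$ & $D_5(a_1)$ & 1 & 1 & 4 \\
$E_7$ & $1345$ & $D_5(a_1)$ & 3 & 4 & 10 \\ \hline
\end{tabular}
\vspace{2mm}
\caption{Cases with $b+u < \dim X_J$} \label{t:bu}
\end{table}

\begin{table}[h!]
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|cllllcc|}
\hline
 & Shape & Rows & Reductive part & Arrows & $\dim H$ & $\dim X_J$ \\ \hline
$B$ & $(2,3 \mid 1)$ & $F$, $I = 122'$, $I'$ & $T_1$ & $I \to I', F$ & 3 & 4 \\
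$C$ & $(1,n \mid 2)$ & $I = 12{*}2'$, $I'$, $(22')^{n-2}$ & $T_1\SO_{n-2}$ & $I, 22' \to I'$ & $\binom{n-1}2+2$ & $\binom n2+1$ \\
$C$ & $(3,1 \mid 4)$ & $I = 12{*}1'$, $I'$, $R$, $R'$ & $T_2$ & $I \to I'$; $R \to R', I, I'$ & 6 & 7 \\
$C$ & $(3,2 \mid 4)$ & $F$, $F$, $R$, $R'$ & $T_1\Sp_2$ & $R \to R', F$ & 7 & 8 \\
$D$ & $(2,1,3 \mid 0)$ & $I = 1233'1'$, $I'$, $3$, $3'$ & $T_2$ & $I \to I'$ & 3 & 4 \\ \hline
\end{tabular}
\vspace{2mm}
\caption{Cases with $\dim H < \dim X_J$; here $n \ge 3$, $F = 12{*}2'1'$ and $R = 1{*}$} \label{t:rows}
\end{table}

For $(1,2,1 \mid s)$, $(1,1,2 \mid s)$, $(3,1 \mid s)$ and $(3,2 \mid s)$ with
larger $s$, a Richardson element is obtained from the tabulated one by
adding rows $*$. For $(2,n \mid 1)$ with $n > 3$ one adds pairs of rows
$22'$ and, if $n$ is even, the rows $2$ and $2'$. Lemma
\ref{L:obstruct}(iii), applied to a torus scaling the new rows, shows that
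these shapes are not spherical either.

\subsection{Classical types}
Let $J$ be spherical. By Lemma \ref{L:heredity} its shape cannot be reduced
to a basic case. Call $d_i$ \emph{large} if $d_i \ge 2$, and \emph{interior}
if $1<i<t$.

In type $A$ at most one interior entry is large. If it exceeds $2$, then
$d_1 = 1$ or $d_t = 1$. So $J$ is admissible. In types $B$ and $D$ with
$s \ge 3$ no entry is large, and for $s=1$ at most one is.

In type $C$ with $t=1$ we only have to avoid $(4 \mid s)$ with $s \ge 6$. Let $t \ge 2$. The
cases $(1,n \mid s)$ show that $d_i \le 2$ for $i \ge 2$, with equality only
if $s \ge 2$. The cases with three entries show that equality forces $t=2$.
Finally, $(3,1 \mid s)$ and $(3,2 \mid s)$ show that $d_1 \le 2$ or $s \le 2$.

There remains type $D$ with $s = 0$. If no interior entry is large, then a
non-admissible shape is $(m,1^a,n \mid 0)$ with $m \ge 2$ and $n \ge 3$,
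other than $(2,3 \mid 0)$. It reduces to $(2,n \mid 0)$ with $n \ge 4$, to
$(2,1,3 \mid 0)$ or to $(3,3 \mid 0)$. If an interior entry $d_j$ is large,
then $d_t = 2$. Suppose there were an index $i \notin \{1,j,t\}$. The general
linear group on the blocks $1,j,t,i'$ is a factor of a Levi subgroup
containing $L$, and gives the excluded shape $(d_1,d_j,2,d_i)$. So $t=3$, and the
type $A$ shape $(d_1,d_2,2)$ forces $d_1 = 1$ or $d_2 = 2$.

\subsection{Exceptional types}
We argue by induction on the rank, using Lemma \ref{L:heredity}(ii) in two
ways. First, each line of Table \ref{t:levi} gives a base of positive roots, in Bourbaki order, of a
Levi subsystem in which the listed sets are not admissible.

\begin{table}[h!]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ccll|}
\hline
$\Phi$ & Type & Base & Excludes \\ \hline
$E_6$ & $D_5$ & $[101111],\alpha_2,\alpha_4,\alpha_3,\alpha_5$ & $2$, $24$ \\
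 & $A_5$ & $[011100],\alpha_1,[001110],\alpha_6,[010110]$ & $16$ \\ \hline
$E_7$ & $D_6$ & $[0112221],\alpha_1,\alpha_3,\alpha_4,\alpha_2,\alpha_5$ & $1$, $12$, $13$, $23$, $134$ \\
 & $D_5A_1$ & $[0112221],\alpha_1,\alpha_3,[0101000],[0001100];\ \alpha_7$ & $17$, $137$ \\
 & $D_6$ & $\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7,[1122100]$ & $256$, $267$, $2567$ \\
 & $E_6$ & $\alpha_6,\alpha_3,\alpha_5,\alpha_4,\alpha_2,[1011111]$ & $245$ \\ \hline
$E_8$ & $D_7$ & $[22343210],\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4,[01110000]$ & $8$, $78$, $678$, $5678$ \\
 & $D_7$ & $[10111111],\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7,[11221000]$ & $2456$ \\
 & $E_7$ & $\alpha_6,\alpha_2,\alpha_5,\alpha_4,\alpha_3,\alpha_1,[01122221]$ & $123$, $234$, $12345$ \\ \hline
\end{tabular}
\vspace{2mm}
\caption{Some Levi subsystems} \label{t:levi}
\end{table}

Second, suppose that $J$ is conjugate under the Weyl group into a proper subdiagram
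$\Sigma$ having no admissible subset of the same Dynkin type as $J$. Then
$J$ is not spherical, and we say that \emph{$\Sigma$ excludes $J$}. The
types $3A_1$, $A_2+2A_1$ and $A_3+A_1$ are missing from $D_5$. The types
$2A_2$ and $A_3+A_2$ are missing from $D_6$, the type $A_5$ from $E_6$, and
$A_6$ from $E_7$.

By Lemma \ref{L:heredity}(i) we need only consider sets that meet every
proper connected subdiagram in an admissible set. Apart from the admissible sets, the
basic cases and the sets in Table \ref{t:levi}, this leaves the following,
up to symmetry.
\begin{itemize}
\item $E_6$: the sets $126$, $1246$, $1456$, excluded by $D_5$.
\item $E_7$: the sets $127$, $1357$, $1567$, $3567$, excluded by $D_5$; the
sets $1356$, $1367$, $13567$, excluded by $D_6$; and $34567$, excluded by $E_6$.
\item $E_8$: the set $2578$, excluded by $D_5$; the sets $24567$, $45678$,
excluded by $E_6$; and $245678$, excluded by $E_7$.
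\item $F_4$: the sets $14$, $24$, excluded by $B_3$; and the sets $2$, $4$.
\item $G_2$: the set $1$.
\end{itemize}
The last three singletons are not spherical by the main theorem of \cite{GHR}.

\subsection{Special characteristic}
A special isogeny is a homeomorphism onto a group with the dual root
system, and it respects $B$ and $U_J$. So the condition in (b) is necessary.

For (c) we use that the bracket of two short root vectors whose roots sum
to a long root is zero. This gives $\u_J$ larger quotients on which $U_J$ acts
trivially.

In type $B$ it suffices to exclude $(1,m \mid 1)$ with $m \ge 2$. The quotient
is $(k^m)^* \oplus k^m \oplus \Lambda^2k^m$. It is not spherical in
characteristic zero, and so by semicontinuity it is not spherical for $p=2$.

In type $C$ it suffices to exclude $(2 \mid s)$ with $s \ge 2$. The quotient is the
sum of $k^2 \otimes k^s$ and the Frobenius twist of $k^2$, so its orbits are
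those on pairs $(y,v) \in (k^2 \otimes k^s) \oplus k^2$. Contracting $y$ with a
highest weight vector of $k^s$ gives $v' \in k^2$, and the symplectic form
gives $q(y) \in \Lambda^2k^2$. Let $\ell$ be the $B$-semi-invariant
linear form on $k^2$. Then $\ell(v)\,(v \wedge v')/(\ell(v')\,q(y))$ is a
non-constant $B$-invariant.

In type $F_4$, the roots with even $\alpha_4$-coefficient form the root
system of the centralizer of some $z \in \t$. It has type $B_4$ and base
$[0122],\alpha_1,\alpha_2,\alpha_3$. So Lemma \ref{L:heredity}(ii) excludes
$1$ and $12$. For $J = 123$ the quotient $\u_J/\g_{[1232]}$ has dimension
$14$, whereas $\dim B \cap L = 13$.

For $G_2$ and $J = 2$ the quotient $\u_J/\g_{[21]}$ has dimension $4$, whereas
$\dim B \cap L = 3$.

\section{Proof of Theorem \ref{T:main}: the finite cases}

We show that the remaining sets in (a) and (c) are spherical. The unipotent
statements then follow from Lemma \ref{L:slice}(ii), except for $J = 12$ in
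$F_4$ with $p=2$, which follows from $J = 34$ by the special isogeny. The
characteristic is arbitrary unless we say otherwise.

For a vector space $E$ we write $B_E$ for a Borel subgroup of $\GL(E)$. It has
a dense orbit in $E \oplus \Lambda^2E$ and in the space of symmetric tensors.
In particular the stabilizer $D$ of a non-zero vector in $\Sp_4$ is spherical in
$\GL_4$. Exterior products are written by juxtaposition.

\subsection{Enlarging a block}

\begin{lem} \label{L:extend}
Let $(d_1,d_2,\dots)$ be a spherical shape whose Richardson elements have at
most $d_1+1$ Jordan blocks; in type $C$ with $p=2$, assume that they have $d_1$.
Then $(m,d_2,\dots)$ is spherical for every $m$.
\end{lem}

\begin{proof}
We may assume $m > d_1$. Let $E$ be spanned by the first $m-d_1$ basis
vectors. Its stabilizer $Q$ has Levi factor $\GL(E) \times G'$. Let $V'$ be
the natural $G'$-module, or its dual in type $A$. Then
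$\u_Q = (E \otimes V') \oplus \n$, where $\n$ is $0$, $\Lambda^2E$ or the space
of symmetric tensors. Moreover $\u_J \cap \u_Q = (E \otimes V'') \oplus \n$
with $V''$ of codimension $d_1$ in $V'$.

Let $e'$ lie in the dense Borel orbit for the given shape. By hypothesis
$V'' = e'V' + kv$, with $v=0$ or $v \notin e'V'$. So a general element of
$\u_J$ is $B$-conjugate to some $e' + c \otimes v + \sigma$ with $c \in E$ and
$\sigma \in \n$. The group $B_E$ fixes $e'$, and this finishes the proof
except in type $C$ with $v \ne 0$. There $v$ pairs non-trivially with
$\ker e'$, so conjugation by $E \otimes \ker e'$ translates $\sigma$ by
$c \cdot E$. The stabilizer in $B_E$ of a general $c$ acts on $E/kc$ as a
Borel subgroup, and so has a dense orbit in $S^2(E/kc)$.
\end{proof}

\begin{lem} \label{L:centre}
In type $C$ with $p \ne 2$, if $(d_1,\dots,d_t \mid 2)$ is spherical and all
$d_i \le 2$, then $(d_1,\dots,d_t \mid s)$ is spherical for all $s \ge 2$.
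\end{lem}

\begin{proof}
Split off from the central block the plane spanned by its highest weight
vector $v$ and its lowest weight vector, and let $V''$ be the orthogonal
complement of this plane in the block. Take $e$ in the dense Borel orbit of the smaller shape. It has two
Jordan blocks, so $F_t/e(F_t + kv)$ has dimension at most $1$. Hence the normal
space to $B \cdot e$ is a quotient of $V''$, in which $B \cap \Sp(V'')$ has a
dense orbit. Apply Lemma \ref{L:slice}(i).
\end{proof}

\subsection{Types $A$, $B$ and $C$} \label{sub:ABC}
\emph{The shape $(1^a \mid s)$, in types $B$, $C$ and $D$.} A general element is
$B$-conjugate to $e' + a_0 \otimes v + \sigma$. Here $e'$ is regular nilpotent
on $F_t$ with cyclic vector $a_0$, the vector $v$ lies in the central block, and
$\sigma \in F_t \otimes F_t$.

In the orthogonal case we can move $v$ into the plane spanned by the highest and
lowest weight vectors. The element then lies in a subalgebra of type
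$D_{a+1}$, and the regular case applies. In the symplectic case we can make
$v$ a lowest weight vector. The regular case for $C_a$ normalizes
$e'+\sigma$. Then $F_t \otimes v$ and the torus of $\Sp_s$ normalize the
component in $F_t \otimes v$.

By the regular case and Lemma \ref{L:extend}, the shapes $(m,1^a \mid s)$
with $s \le 1$ are spherical too. This settles types $B$ and $C$ for $p=2$.

\smallskip

\emph{Type $A$.} For $(n,1^a,n,1^b)$ with $a,b \ge 1$ there is one full row,
and there are $n-1$ rows $1j$, where $j = a+2$. So $H$ contains $\GL_{n-1}$, acting
diagonally on the blocks $1$ and $j$. The arrows from $1j$ to the full row act
on block $1$ only. Let $y \in X_J$ consist of two flags that begin with
opposite flags of $k^{n-1}$. Then $N_y$ is a quotient of $(k^{n-1})^*$, in
which the diagonal torus has a dense orbit. Lemmas \ref{L:extend} and
\ref{L:heredity} now give all shapes $(m,1^a,n,1^b)$.

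Starting from $(1,1^a,2,1^b,1)$, we raise the two end entries alternately by one,
using Lemma \ref{L:extend}. This gives all shapes $(m,1^a,2,1^b,n)$.

\smallskip

\emph{Type $B$, $p \ne 2$.} Consider $(1^a,m,1^b \mid 1)$. Put $j = a+1$ and
$l = \lfloor (m-1)/2 \rfloor$. There is one full row, there are $2l$ rows
$jj'$, and for even $m$ there are also the rows $j$ and $j'$. So $H$ contains
$\Sp_{2l}$. For even $m$ it also contains a torus scaling the row $j$, and we have the arrows $j \to jj'$.

Take the flag $y$ that starts with the row $j$, if present, and continues
with a general flag of $k^{2l}$. Then $N_y$ is a quotient of the sum of $k^{2l}$
and, for even $m$, a line scaled by the torus. The stabilizer of $y$ in
$\Sp_{2l}$ contains a Borel subgroup of $(\SL_2)^l$, which has a dense orbit in
$k^{2l}$.

\smallskip

\emph{Type $C$, $p \ne 2$.} The shapes $(2,2 \mid 2)$, $(4 \mid 4)$ and
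$(3 \mid s)$, $s \ge 4$, have Richardson elements with the rows
\[
(12{*}2'1')^2; \qquad (1{*}1')^4; \qquad (1{*}1')^2,\ 1{*},\ {*}1',\ (*)^{s-4}.
\]
These elements lie in $\g_1$, which is a spherical module in each case. So
Lemma \ref{L:nice} applies. Lemma \ref{L:extend} then gives $(m,2 \mid 2)$,
$(m \mid 4)$ and $(m,1^a \mid 2)$. Lemma \ref{L:centre} gives $(2,1^a \mid s)$
and $(2,2 \mid s)$. The other admissible shapes follow by Lemma
\ref{L:heredity}.

\subsection{Levi subgroups of type $A$} \label{sub:GL}
Let $G$ have type $D_r$, $E_6$ or $E_7$. Suppose that $P \subseteq Q = MU_Q$,
where $M$ has type $A_{r-1}$. Then $\u_Q$ is $\Lambda^2k^r$ in type $D$, and
$\Lambda^3k^r \oplus \Lambda^6k^r$ in type $E$. Let $e'$ be a Richardson element
for $P \cap M$, given by rows. Let $W$ be the cokernel of $e'$ on
$\Lambda^2k^r$, respectively $\Lambda^3k^r$.

In type $E$, suppose that some $w \in \Lambda^3k^r$ satisfies
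\begin{equation} \label{e:top}
vw \notin e'\Lambda^4k^r \quad \text{for all non-zero } v \in k^r \text{ with } e'v = 0 \qquad (r=7),
\end{equation}
or $w \notin e'\Lambda^3k^r$ if $r=6$, which is automatic for general $w$. By duality,
$\Lambda^6k^r = e'\Lambda^6k^r + w \cdot \ker(e'|_{\Lambda^3k^r})$. So a
subgroup of $U_Q$ is transitive on $e' + w + \Lambda^6k^r$ for general $w$.

Hence $J$ is spherical as soon as $C_M(e')$ has a dense orbit in
$X_J \times W$. By Lemma \ref{L:slice}(i), it suffices to find $y \in X_J$ whose
stabilizer has a dense orbit in $N_y \oplus W$.

Below, the longest row $A$ has basis $a_i = (e')^ia_0$, and a second row has basis
$b_0$, $b_1 = e'b_0$. The rows of length one span $E$. An endomorphism
commuting with $e'$ is specified on generators. Those we list lower the blocks, and
so act trivially on $X_J$. The point $y$ is always a coordinate flag, fixed by $B_E$ and by
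the torus scaling the rows. The cokernel of $e'$ on $\Lambda^2A$ has the basis
$a_ia_{i+1}$ with $2i+2 \le \dim A$. The group $k[e']^\times$, acting on $A$, has a dense orbit in it,
by the regular case in type $D$.

\smallskip

\emph{The shape $(1^a,n \mid 0)$.} We can take $N_y = 0$. The space $W$ is the
sum of the cokernel on $\Lambda^2A$ and $a_0E \oplus \Lambda^2E$. So
$k[e']^\times \times B_E$ has a dense orbit.

\smallskip

\emph{The shape $(1,m,2 \mid 0)$, $m \ge 2$.} The rows are $123$, $23$ and
$2^{m-2}$. Take for $y$ the flags $a_1, E, b_1$ and $a_0,b_0$. Then $N_y$ is the sum of
$\Hom(ka_1,E)$ and a line of weight $b_0/a_0$. The torus and $B_E$ have a dense orbit in
$N_y \oplus k\,a_0b_0 \oplus \Lambda^2E$. The rest of $W$ is spanned by
$a_0a_1$, $a_0b_1$, $b_0b_1$, $a_0E$, $b_0E$. These are obtained from $a_0b_0$ by the maps
\[
b_0 \mapsto a_1, \quad b_0 \mapsto b_1, \quad a_0 \mapsto b_1, \quad b_0 \mapsto E, \quad a_0 \mapsto E.
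\]

For $(1^a,2 \mid 0)$ and $(1,2,2 \mid 0)$, the space $\u_J$ contains a regular
nilpotent element of a Levi subalgebra $\mathfrak{gl}_r$, which has two Jordan
blocks. So Lemma \ref{L:extend} gives $(m,1^a,2 \mid 0)$ and $(m,2,2 \mid 0)$.
In type $D$ only $(2,3 \mid 0)$ remains.

\smallskip

\emph{$E_6$, $J = 156$ and $J = 356$.} The shapes in $M$ are $(2,1,3)$ and $(3,2,1)$.
In both cases $E = kc$, and $W$ has the basis
\[
a_0a_1b_0,\ a_0b_0c,\ a_0a_1c,\ a_0b_0b_1,\ a_0a_1b_1,\ a_0b_1c,\ a_0a_1a_2,\ b_0b_1c.
\]
For $156$ we can take $N_y = 0$. The first three basis vectors have independent
weights; let $w$ be their sum. The images of $w$ under
\[
c \mapsto b_1, \quad c \mapsto a_2, \quad b_0 \mapsto b_1, \quad b_0 \mapsto a_2, \quad a_0 \mapsto b_1
\]
span the other five. For $356$ we can take $N_y$ to be a line of weight
$a_0/b_0$. This weight and those of the first two basis vectors are independent; let
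$w$ be the sum of these two vectors. The other six are spanned by the images of $w$ under
$b_0 \mapsto c$, $a_0 \mapsto b_0$, $a_0 \mapsto c$ and the last three maps above.

\smallskip

\emph{$E_7$, $J = 7$, $67$, $567$, $4567$.} The shape in $M$ is $(m,1^{7-m})$ with
$2 \le m \le 5$. So $\dim A = 8-m$ and $\dim E = m-1$, and we can take $N_y=0$. Put
\[
w = a_0a_1a_2 + a_0a_1c + a_0\omega,
\]
with $(c,\omega) \in E \oplus \Lambda^2E$ general.

To check \eqref{e:top}, let $v = \lambda a_{7-m} + v'$ with $v' \in E$, and suppose
that $vw \in e'\Lambda^4k^7$. For $m \le 3$ the component in $\Lambda^3A \otimes E$
gives $v=0$. For $m=4$ that component gives $v'=0$, and then the term
$\lambda a_3a_0\omega$ gives $\lambda=0$. For $m=5$ the term $v'a_0\omega$ gives
$v'=0$, and then $\lambda a_2a_0a_1c$ gives $\lambda = 0$.

Let $m \ge 3$. The torus and $B_E$ have a dense orbit, through $w$, in
$k\,a_0a_1a_2 \oplus a_0a_1E \oplus a_0\Lambda^2E$. A complement to this subspace in $W$ is
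\[
k\,a_0a_2a_3 \oplus a_1a_2E \ \ (m=3), \qquad
a_1a_2E \oplus \Lambda^3E \ \ (m=4), \qquad \Lambda^3E \ \ (m=5).
\]
In $W$ the map $a_0 \mapsto v \in E$ sends $w$ to $a_1a_2v + v\omega$, and
$(1+\tau e')w = w + \tau^2(a_0a_2a_3 + a_1a_2c)$. These tangent directions span
the complement; for $m=4$ we use $c\omega \ne 0$.

Let $m=2$. Then $W = R \oplus \langle a_0a_1, a_1a_2, a_2a_3\rangle c$, where $R$ is
the cokernel on $\Lambda^3A$. In terms of elementary symmetric functions,
$R = k[\sigma_2,\sigma_3]/(\sigma_2^2, 2\sigma_2\sigma_3, \sigma_3^2)$. The
$k[e']^\times$-orbit of $a_0a_1a_2$ is dense in $R$, by the regular case for $E_6$.
The stabilizer of this point of $R$ contains $\GL(E)$ and the maps $a_0 \mapsto a_0 + \tau c$. It also contains
$1+\tau (e')^4$ if $p \ne 2$, and $1+\tau (e')^2$ if $p=2$. These move $w$ in the
directions $a_0a_1c$, $a_1a_2c$ and $a_2a_3c$ respectively.

\subsection{Elements regular in a Levi subalgebra}
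Table \ref{t:reg} lists sets $\Gamma$ of roots of $\g_1$ to which Lemma
\ref{L:regular} applies. In each case $\g_1$ is a spherical module. In the first
seven lines $\delta = \dim \u_J$, so $J$ is spherical by Lemma \ref{L:nice}. The first
line is the shape $(2,3 \mid 0)$.

\begin{table}[h!]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cllccc|}
\hline
 & $J$ & $\Gamma$ & Type & $\delta$ & $\dim \u_J$ \\ \hline
$D_5$ & $135$ & $\alpha_2,[11100],[00111]$ & $A_3$ & 16 & 16 \\
$E_6$ & $3456$ & $\alpha_2,[011210],[101111]$ & $A_3$ & 26 & 26 \\
$E_6$ & $1356$ & $\alpha_2,[101100],[001110],[000111]$ & $D_4$ & 30 & 30 \\
$E_7$ & $257$ & $\alpha_1,\alpha_3,\alpha_4,[0101100],[0000110],[0000011]$ & $E_6$ & 60 & 60 \\
$E_7$ & $24567$ & $\alpha_1,\alpha_3,[0112100],[0112221]$ & $D_4$ & 48 & 48 \\
$E_8$ & $2345$ & $\alpha_1,\alpha_6,\alpha_7,\alpha_8,[01122100],[11221000]$ & $E_6$ & 108 & 108 \\
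$E_8$ & $123456$ & $\alpha_7,\alpha_8,[01122210],[22343210]$ & $D_4$ & 84 & 84 \\ \hline
$E_7$ & $234$ & $\alpha_1,\alpha_5,\alpha_6,\alpha_7,[0112100]$ & $D_5$ & 56 & 57 \\
$E_7$ & $12345$ & $\alpha_6,\alpha_7,[0112210]$ & $A_3$ & 42 & 43 \\ \hline
\end{tabular}
\vspace{2mm}
\caption{Elements of $\g_1$ that are regular in a Levi subalgebra} \label{t:reg}
\end{table}

In the last two lines we may assume, by Lemma \ref{L:nice}, that $P \cdot e$ has codimension one. The
connected centre of the Levi subgroup with base $\Gamma$ acts non-trivially on the normal
line, because the zero weight space of $\u_J$ is tangent to $P \cdot e$ by the regular
case. So $P$ has an open orbit in the normal bundle. The stabilizer of a
non-zero normal vector at $e$ contains every subgroup of $C_L(e)$ that has no non-trivial characters. It
therefore contains $D \subseteq \SL_4$ for $J=234$, and
$\Spin_7 \ltimes k^8 \subseteq \Spin_{10}$ for $J = 12345$. Both groups are
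spherical; the second contains the unipotent radical of a parabolic subgroup, and
$\Spin_7$ is spherical in $\Spin_8$. Now apply Lemma \ref{L:slice}(i) with $K=B$
and $Z = P \cdot e$.

\smallskip

\emph{$E_6$, $J = 26$.} In the Levi subgroup of type $D_5$ with base $23456$, both $26$
and $36$ have shape $(2,1,2 \mid 0)$. Let $e'$ have the rows $I = 1233'1'$ and $I'$,
spanning $V_I$ and $V_{I'}$. The map $\eta$ of rank $4$ from $I$ to $I'$ lies in
$\Lambda^2V_{I'}$ in every characteristic. It is zero on block $1$ and non-zero on
block $3$.

For one of the two sets, the abelian nilradical is the half-spin module
$\Lambda^{\mathrm{even}}V_I$. For this set let $w$ be the lowest weight vector of
$\Lambda^2V_I$, so that $\eta w = 0$. Then $e'+w$ is regular in a Levi subalgebra of type $D_5$
with $\delta = 34 = \dim\u_J$, so it is a Richardson element. Its centralizer
contains $\exp(k\eta)$, and a torus that is not scalar on block $1$. Hence it has a dense
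orbit in $X_J = \mathbb P^1 \times \mathbb P^1$. As $36$ is not spherical by Section
\ref{S:infinite}, the set in question is $26$.

\subsection{The sets $1234$ in $E_8$ and $123$ in $E_7$}
Let $G = E_8$ and $J = 1234$. Let $Q$ be the maximal parabolic subgroup omitting
$\alpha_5$. With $A = k^4$ and $E = k^5$, the layers of $\u_Q$ are
\[
\n_1 = A \otimes \Lambda^2E, \quad \n_2 = \Lambda^2A \otimes E^*, \quad
\n_3 = \Lambda^3A \otimes E, \quad \n_4 = \Lambda^3E, \quad \n_5 = A.
\]
The brackets are given by exterior products and contractions. The group $\GL(E)$
acts with $\n_2,\n_3,\n_4$ twisted by $\det$, and $\n_5$ by $\det^2$. Let $e'$ be
regular nilpotent on $A$, with $a_i = (e')^ia_0$. Let $u_1,\dots,u_5$ be a basis of
$E$. Put $E' = \langle u_1,\dots,u_4\rangle$, $\omega = u_1u_4+u_2u_3$ and
\[
e(\xi,v) = e' + a_0\omega + a_0a_1\xi + a_0a_1a_2v \qquad (\xi \in E^*,\ v \in E).
\]
We have
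\begin{align*}
\n_1 &= e'\n_1 + a_0\Lambda^2E, \\
\n_2 &= e'\n_2 + [a_3\Lambda^2E, a_0\omega] + a_0a_1E^*, \\
\n_3 &= e'\n_3 + [(a_1a_2-a_0a_3)E^*, a_0\omega] + k\,a_0a_1a_2u_5,
\end{align*}
and $e'$ kills $a_3$ and $a_1a_2-a_0a_3$. Conjugating one layer at a time, we see
that a general element of $\u_J$ is $P$-conjugate to $e = e(u_4^*,u_5)$ modulo
$\n_4+\n_5$. We also see that $v$ can be changed by any vector of $E'$.

Next we show that $U_Q \cdot e \supseteq e + \n_4 + \n_5$. The stabilizer in $U_Q$ of
$e$ modulo $\n_4+\n_5$ acts on the fourth layer by translations. These include the
following directions.
\begin{itemize}
\item The space $a_1a_2a_3E$ gives $\omega E$.
\item The space $a_2a_3E^*$ gives $\Lambda^3\langle u_1,u_2,u_3,u_5\rangle$. Its effect
on $\n_3$ is cancelled by elements of $a_0a_1a_3E$.
\item The root groups of $a_3u_2u_4$ and $a_3u_3u_4$ give $u_2u_4u_5$ and $u_3u_4u_5$.
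Their effect on $\n_3$ is cancelled by elements of $a_0a_1a_2E$.
\end{itemize}
The cancelling elements commute with $a_0\omega$, so they contribute nothing to $\n_4$.
The listed directions span $\n_4$. Finally, $\n_5 = e'\n_5 + [\n_4,a_0\omega]$. So $e$ is a
Richardson element.

The element $e'+a_0\omega$ is regular in a Levi subalgebra of type $D_5$, which contains
$a_0a_1u_5^*$. By the regular case, for each $\lambda \in k$ some $g \in U$ in this Levi
subgroup adds $\lambda a_0a_1u_5^*$ to it. Normalizing $g \cdot e$ as above gives
$e(u_4^*+\lambda u_5^*,u_5)$. The coefficient of $a_0a_1a_2u_5$ does not change here, because the torus
$\mathrm{diag}(\tau,1,1,\tau^{-1},\tau^{-1})$ scales this vector, while it fixes $g$ and
$e(u_4^*,0)$. It follows that $H \supseteq D \ltimes \Hom(ku_5,E')$, where $D \subseteq \SL(E')$ is the
stabilizer of $\omega$ and $u_4^*$. This group is spherical in $\SL(E)$.

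\smallskip

Now consider the cocharacter with weights $-1$, $1$, $0$ on $A$,
$\langle u_1,u_2\rangle$, $\langle u_3,u_4,u_5\rangle$. Its centralizer has type $E_7$
and meets $P$ in the parabolic subgroup for $123$. It fixes $e(u_4^*,0)$, and it has
non-zero weight on $a_0a_1a_2u_5$, $u_2u_4u_5$ and $u_3u_4u_5$. So the same steps,
carried out in weight zero, show that $e(u_4^*,0)$ is a Richardson element for $123$.
They also show that its group $H$ contains $\Hom(ku_5,\langle u_3,u_4\rangle)$, the group
$u_4 \mapsto u_4+\tau u_3$, $u_2 \mapsto u_2-\tau u_1$, and the torus
$\mathrm{diag}(1,\tau,\tau^{-1},1,1)$. At the pair of flags $(u_2,u_1)$, $(u_5,u_4,u_3)$ the normal
space has dimension at most one, and this torus scales it. So $123$ is spherical in
$E_7$.

Applying Lemma \ref{L:heredity}(ii) to $1234$ and the last line of Table \ref{t:levi}
gives $2456$ in $E_7$. For $p=2$ the centralizer of $z$ has an extra factor $A_1$, which is harmless. Every
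remaining admissible set in $E_7$ and $E_6$ is a restriction of one already treated.

\subsection{Types $F_4$ and $G_2$}
In $F_4$ let $J = 34$. Take $e$ regular in the subalgebra of type $D_4$ given by the long
roots. The tangent space to $B \cdot e$ contains all long positive root spaces. The
short positive roots form three strings of length four under $e$, starting at
$\alpha_3$, $\alpha_4$ and $\alpha_3+\alpha_4$. So $B \cdot e$ is dense in $\u_J$, for every $p$.

Now let $p \ne 2$. For $J = 123$, a non-isotropic vector $e$ of the spin module $\g_1$
satisfies $[\g_1,e] = \g_2$, and Lemma \ref{L:nice} applies. For $J = 12$, apply Lemma
\ref{L:regular} to $\Gamma = \{\alpha_3,\alpha_4,[1220]\}$, for which $\delta = 21 = \dim \u_J$. The
group $H$ contains the subgroup $\SL_2$ of $\alpha_1$, which is spherical in $\SL_3$.

For $J = 1$, let $e'$ be regular in the standard Levi subalgebra of type $C_3$. The corresponding
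nilradical is a Heisenberg algebra, and $e'$ has two Jordan blocks on its
$14$-dimensional layer. So the image of $\u_J$ in the cokernel is a line, which the centre
of the Levi subgroup scales. The one-dimensional top layer is absorbed as for $E_6$ in \S\ref{sub:GL}.

For $G_2$ with $J = 2$ and $p \ne 3$, take $e = e_{[10]} + e_{[21]}$. The tangent space to
$T \cdot e$ and the brackets of $e$ with $e_{[01]}$, $e_{[10]}$, $e_{[11]}$ span $\u_J$.
This completes the proof of Theorem \ref{T:main}; its last sentence is Lemma \ref{L:equiv}. \qed

\begin{proof}[Proof of Corollary \ref{C:three}]
The condition is necessary by Lemma \ref{L:heredity}(ii). Suppose that $J$ is not spherical, and
hence not admissible. In Section \ref{S:infinite} we reduced $J$, by repeated use of Lemma
\ref{L:heredity}, to a non-spherical set whose complement in its base consists of at most three roots
$\beta_i$. Let $M$ be the Levi subgroup whose roots are those in the span of $J$ and the
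$\beta_i$. It has semisimple rank at most $|J|+3$. Intersecting each step of the reduction with
$M$ shows that $J$ is not spherical for $M$.
\end{proof}

\end{document}
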